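\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title[Commutator identities and groups of units]{Multilinear commutator identities pass from an algebra to its group of units in almost every characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Let $R$ be a unital associative algebra over a field, with Lie algebra $[R]$ and group of units $U(R)$. We prove that every multilinear commutator identity passes from $[R]$ to $U(R)$ in characteristic $0$ and in all sufficiently large characteristics. Krasilnikov and Riley had proved this for algebras of characteristic $0$ generated by nilpotent elements. For solvability, one finite set of excluded primes serves for all derived lengths: outside it, the derived length of $U(R)$ never exceeds that of $[R]$, and the adjoint group and the Lie algebra of a nil algebra have equal derived lengths. We also solve a problem of Riley by showing that the $n$-Engel condition for rings can be expressed by identities of the adjoint semigroup if and only if $n \le 2$.
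\end{abstract}

\maketitle

\section{Introduction}

A unital associative ring $R$ gives rise to a Lie ring $[R]$, with bracket $[a,b]=ab-ba$, and to a group of units $U(R)$, with commutator $(a,b)=a^{-1}b^{-1}ab$. Two classical theorems carry an identity from the first to the second with no restriction on $R$. Nilpotency of class at most $c$ is carried over by the theorem of Gupta and Levin \cite{GL}, and the metabelian law by the theorem of Krasilnikov \cite{K} and Sharma and Srivastava \cite{SS2}.

For longer solvability laws some restriction is needed. Over an infinite field $F$ of characteristic $2$, the Lie algebra $[M_2(F)]$ is centre-by-metabelian while $GL_2(F)$ is not solvable. Zalesskii and Smirnov \cite{ZS} and Sharma and Srivastava \cite{SS1} showed that a Lie solvable ring (say, with $6$ invertible) is Lie centre-by-metabelian modulo a nilpotent ideal, and solvability of its group of units follows (see \cite{AB} for a recent account). This argument does not preserve the derived length $d$: the bound of \cite{SS1} for the nilpotency index contributes about $d\log_2 10$ to the estimate for $U(R)$.

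All the laws just mentioned are given by \emph{multilinear commutators}. These are defined recursively: a variable is a multilinear commutator, and so is $[u,v]$ whenever $u$ and $v$ are multilinear commutators in disjoint sets of variables. The \emph{degree} of a multilinear commutator $w$ is the number of its variables. We write $w^*$ for the group word obtained from $w$ by replacing Lie brackets with group commutators.

Krasilnikov and Riley \cite{KR} proved that the identity $w=0$ of $[R]$ implies the law $w^*=1$ in $U(R)$ under two hypotheses: $R$ is an algebra over a field of characteristic $0$, and $R$ is generated as a unital algebra by nilpotent elements. Multilinearity cannot be dropped, as Deryabina and Krasilnikov \cite{DK} showed with the $5$-Engel identity. This leaves the two hypotheses on $R$.

\bigskip
\noindent
{\bf Question.}
\textit{Do multilinear commutator identities pass from $[R]$ to $U(R)$ when $R$ is not generated by nilpotent elements, or has positive characteristic? In particular, is the derived length of $U(R)$ at most that of $[R]$?}

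\bigskip
We show that the answer is ``yes'' apart from finitely many characteristics.

\begin{theorem}
\label{thm1}
For every multilinear commutator $w$ there is an integer $N(w)$ with the following property. If $R$ is a unital associative ring in which $N(w)!$ is invertible and $[R]$ satisfies $w=0$, then $U(R)$ satisfies $w^*=1$.
\end{theorem}

In particular, the conclusion holds for every $w$ and every unital algebra over a field of characteristic $0$. In a fixed positive characteristic, Theorem \ref{thm1} by itself might cover only finitely many derived lengths. Our main result covers all of them at once.

\begin{theorem}
\label{thm2}
There is an absolute constant $N$ with the following property. If $R$ is a unital associative ring in which $N!$ is invertible and $[R]$ is solvable of derived length $d$, then $U(R)$ is solvable of derived length at most $d$.
\end{theorem}

Any associative ring $R$, unital or not, is a monoid under $u\circ v=u+v+uv$. This monoid is the \emph{adjoint semigroup} of $R$, and its invertible elements form the \emph{adjoint group} $R^\circ$. We identify $(R,\circ)$ with the multiplicative semigroup $1+R$ in the unital hull of $R$. For rings with $R^\circ=R$, the two classical theorems have converses, due to Du \cite{D} and to Amberg and Sysak \cite{AS3}. For nil algebras we obtain a converse for all multilinear commutators.

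\begin{corollary}
\label{cor}
Let $R$ be a nil algebra over a field $F$ of characteristic $p\ge 0$.
\begin{itemize}
\item[i)] If $p=0$ or $p>N(w)$, then $[R]$ satisfies $w=0$ if and only if $R^\circ$ satisfies $w^*=1$.
\item[ii)] If $p=0$ or $p>N$, then $[R]$ and $R^\circ$ have the same derived length.
\end{itemize}
\end{corollary}

For example, let $p>N$ and let $G$ be a finite $p$-group. Part ii), applied to the augmentation ideal, shows that $U(FG)$ and $[FG]$ have the same derived length.

\medskip
We turn to the Engel identity. Put $[x,{}_{(0)}y]=x$ and $[x,{}_{(k+1)}y]=[[x,{}_{(k)}y],y]$, and call $R$ an $n$-Engel ring if $[x,{}_{(n)}y]=0$ holds in $R$. Although this identity need not give the $n$-Engel law in $U(R)$, it might correspond to some other law. Lie nilpotency of a given class, for instance, is equivalent to identities of the adjoint semigroup \cite{K2,RT,AS1}. Let us say that the $n$-Engel condition is \emph{definable} in a class of rings if there is a semigroup variety $\mathcal P_n$ such that a ring $R$ of the class is $n$-Engel exactly when $(R,\circ)\in\mathcal P_n$. Riley asked whether it is definable in the class of all associative rings for every $n$; the problem is recorded as open in \cite[Remark 3]{DK}.

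\begin{theorem}
\label{thm3}
The $n$-Engel condition is definable
\begin{itemize}
\item[i)] in the class of all associative rings if and only if $n\le 2$;
\item[ii)] in the class of associative $\mathbb F_2$-algebras if and only if $n=2^e$ for some $e\ge0$;
\item[iii)] in the class of associative $\mathbb Q$-algebras for every $n$.
\end{itemize}
\end{theorem}

The substance of Theorem \ref{thm3} lies in the two ``only if'' assertions. The other parts are elementary or follow quickly from known results.

\medskip
\noindent \textbf{Remarks.} 1. For nilpotent algebras of characteristic $0$, identities are transferred by the Baker--Campbell--Hausdorff formula; see \cite{KR}. In general a unit has no logarithm. Moreover, even when $\log(X,Y)$ exists, it need not be a sum of Lie commutators. The main point of Section 2 is that this defect disappears from degree $3$ on (Proposition \ref{prop}). To prove it we make a unit integral over a commutative ring of substitutions, a device in the spirit of the Razmyslov--Zubrilin method in PI-theory.

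2. We use Braun's theorem on the nil radical, and so give no numerical value for $N$. The prime $2$ must be excluded in Theorem \ref{thm2}. We do not know whether any odd prime must be excluded, or whether Corollary \ref{cor} extends to all radical algebras.

\section{Proof of Theorem 1.1}

In this section and the next, rings are unital unless they are called nil. For a multilinear commutator $v$, let $v(R)$ be the additive span of the values of $v$ in $[R]$. This is a Lie ideal, invariant under automorphisms of $R$. Let $\delta_j$ be the multilinear commutator of degree $2^j$ for which $\delta_j(R)$ is the $j$th derived term of $[R]$. We write $C=[R,R]$, we denote by $J$ the associative ideal generated by $C$, and we put $r^X=X^{-1}rX$. Note that $r^X-r=[X^{-1}r,X]\in C$.

\begin{lemma}
\label{braun}
For all $s$ and $d$ there is an $m$ such that $J^m=0$ in every $s$-generator algebra $R$ with $\delta_d(R)=0$ over a commutative ring containing $1/2$.
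\end{lemma}

\begin{proof}
It is enough to consider the relatively free such algebra over $\mathbb Z[1/2]$. By Posner's theorem, each of its prime images has a central localization that is a finite-dimensional central simple algebra. After extension of scalars this becomes a Lie solvable matrix algebra $M_k(F)$ with $\operatorname{char}F\ne2$, so $k=1$. Hence $J$ lies in the prime radical. By Braun's theorem \cite{B}, the nil radical of a finitely generated PI-algebra over a commutative Noetherian ring is nilpotent.
\end{proof}

Fix integers $m,t\ge2$ and put $N=2tm$ and $\Lambda=\mathbb Z[1/N!]$. Tensor products are taken over $\Lambda$, and Lie ideals are $\Lambda$-submodules.

Let $I$ be an ideal of a $\Lambda$-algebra with $I^{N+1}=0$. Then $\exp$ and $\log$ are mutually inverse bijections between $I$ and $1+I$. The terms of degree at most $N$ in the Baker--Campbell--Hausdorff formula are Lie polynomials over $\Lambda$ (see \cite[Chapters 9 and 10]{Kh}). So, for $a,b\in I$,
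\begin{equation}
\label{bch}
\begin{gathered}
\log(e^ae^b)-a-b \ \text{ and } \ \log(e^a,e^b)\\
\text{lie in the Lie ideal generated by } [a,b].
\end{gathered}
\end{equation}
Also, for every element $r$ of the algebra,
\begin{equation}
\label{conj}
e^{-a}re^a=\sum_{i=0}^N \frac1{i!}\,[r,{}_{(i)}a].
\end{equation}

\emph{Until the end of the proof of Proposition \ref{prop}, $R$ is a $\Lambda$-algebra with $J^m=0$.} No Lie identity is assumed. Every commutator of units lies in $1+J$ and so has a logarithm. By (\ref{bch}) and the relation $(XX',Y)=(X,Y)^{X'}(X',Y)$, the map
\begin{equation}
\label{bimult}
U(R)\times U(R)\to R/C,\qquad X,Y\mapsto \log(X,Y)+C,
\end{equation}
is a homomorphism in each variable.

Let $S$ be a commutative $\Lambda$-algebra. By a \emph{trace} on $R\otimes S$ we mean a $\Lambda$-linear map from $R\otimes S$ to a $\Lambda$-module that vanishes on $C\otimes S$.

\begin{lemma}
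\label{trace}
Let $X,Y\in U(R)$ and let $\tau$ be a trace on $R\otimes S$. Suppose that there is a monic polynomial $q\in S[T]$ of degree $n\le 2t$, with $q(0)$ invertible, such that $\tau(q(X)z)=0$ for all $z\in R\otimes S$. Then $\tau(\log(X,Y)\otimes f)=0$ for all $f\in S$.
\end{lemma}

\begin{proof}
Being a trace, $\tau$ vanishes on the two-sided ideal generated by $q(X)$. Let $\bar R$ be the quotient of $R\otimes S$ by this ideal. It suffices to show that $\log(X,Y)$ lies in the $S$-submodule $[\bar R,\bar R]$.

Put $P=X^Y$ and $k=P-X\in J$. In $\bar R[[\mu]]$ consider
\[
\varphi(\mu)=\log\big((1-\mu X)^{-1}(1-\mu P)\big)
=\sum_{i=1}^{m-1}\frac{(-1)^{i-1}}{i}\big(-\mu(1-\mu X)^{-1}k\big)^i .
\]
Since $nm\le N$, the logarithms of $1-\mu X$ and $1-\mu P$ exist modulo $\mu^{nm+1}$, and they are conjugate. By (\ref{bch}), the coefficients of $\mu^0,\dots,\mu^{nm}$ in $\varphi$ therefore lie in $[\bar R,\bar R]$. The same holds for $Q^m\varphi$, where $Q(\mu)=\mu^nq(1/\mu)\in S[\mu]$.

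Since $q(X)=0$ in $\bar R$, the series $h=Q(\mu)(1-\mu X)^{-1}$ is a polynomial of degree at most $n-1$, and its coefficient of $\mu^{n-1}$ is $-q(0)X^{-1}$. Hence
\[
Q^m\varphi=\sum_{i=1}^{m-1}\frac{(-1)^{i-1}}{i}(-\mu hk)^iQ^{m-i}
\]
is a polynomial whose coefficient of $\mu^{nm}$ is
\[
q(0)^m\log(1+X^{-1}k)=q(0)^m\log(X,Y).
\]
As $q(0)$ is invertible, the lemma follows.
\end{proof}

\begin{lemma}
\label{verbal}
Let $K=v(R)$, where $v$ is a multilinear commutator of degree $s\le t$, and let $X,Y\in U(R)$. Then
\begin{itemize}
\item[i)] $X^i[X,K]\subseteq[K,R]$ for all $i\in\mathbb Z$; in particular, $u^X-u\in[K,R]$ for all $u\in K$;
\item[ii)] $[\log(X,Y),K]\subseteq[C,K]$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix $r_1,\dots,r_s\in R$ and let $S=\Lambda[l_1^{\pm1},\dots,l_s^{\pm1},\rho_1^{\pm1},\dots,\rho_s^{\pm1}]$. Define a $\Lambda$-linear map $S\to K$, $f\mapsto u_f$, by
\[
\prod_j l_j^{a_j}\rho_j^{b_j}\ \longmapsto\ v(X^{a_1}r_1X^{b_1},\dots,X^{a_s}r_sX^{b_s}).
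\]
Write
\[
q_1(T)=\prod_j(T-l_j)=\sum_iA_iT^i,\qquad q_2(T)=\prod_j(T-\rho_j)=\sum_iB_iT^i.
\]
Expand $v$ into associative monomials. On a monomial that begins with the $j$th variable, left multiplication by $X$ has the same effect as replacing $f$ by $l_jf$. Since $q_1(l_j)=0$ for every $j$, we obtain the first of the relations
\begin{equation}
\label{integral}
\sum_iX^iu_{A_if}=0,\qquad \sum_iu_{B_if}X^i=0\qquad(f\in S).
\end{equation}
The second is proved in the same way, using the last variable of each monomial.

i) We have $A_s=1$, the element $A_0$ is invertible, and $r_1,\dots,r_s$ are arbitrary. So (\ref{integral}) shows that $K+XK+\dots+X^{s-1}K$ is stable under left multiplication by $X$ and by $X^{-1}$. As $X^i[X,u]=[X,X^iu]$, we may assume that $0\le i<s$. In $R[\mu]/(\mu^{s+1})$ we have
\begin{equation}
\label{series}
u^{1-\mu X}-u=\sum_{i\ge0}\mu^{i+1}X^i[X,u].
\end{equation}
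For $u\in K$, all coefficients of the left side lie in $[K,R]$, by (\ref{conj}) with $a=\log(1-\mu X)$. This proves the first assertion of i). The second is its case $i=-1$.

ii) The formula $\tau(r\otimes f)=[r,u_f]+[C,K]$ defines a trace with values in $R/[C,K]$. By (\ref{integral}), the map $r\otimes f\mapsto ru_f$ vanishes on $(R\otimes S)q_1(X)$, and the map $r\otimes f\mapsto u_fr$ vanishes on $q_2(X)(R\otimes S)$. Hence
\[
\tau(q_1(X)q_2(X)z)=\tau(q_2(X)zq_1(X))=0
\]
for all $z$. Lemma \ref{trace}, with $q=q_1q_2$, gives $[\log(X,Y),v(r_1,\dots,r_s)]\in[C,K]$.
\end{proof}

Suppose that $a\in J$, $Z\in U(R)$, and $a^Z-a$ lies in a Lie ideal $K$. We have $(e^a,Z)=e^{-a}e^{a^Z}$ and $[a,a^Z]=[a,a^Z-a]\in[K,R]$. So (\ref{bch}) gives
\begin{equation}
\label{onesided}
\log(e^a,Z)\equiv a^Z-a \pmod{[K,R]}.
\end{equation}

The next two lemmas deal with the cases in which no element of a Lie ideal $v(R)$ is at hand.

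\begin{lemma}
\label{three}
Let $X,Y,Z\in U(R)$ and $a=\log(X,Y)$. Then $a^Z-a\in[C,R]$.
\end{lemma}

\begin{proof}
Let $\theta(X,Y,Z)$ be the class of $a^Z-a$ in $C/[C,R]$. By Lemma \ref{verbal} i), units act trivially on $C/[C,R]$. Together with (\ref{bimult}), this shows that $\theta$ is a homomorphism in each variable. Clearly $\theta(X,X,Z)=0$.

Let $S=\Lambda[l^{\pm1}]$ and $\tau(r\otimes l^i)=X^i[X,r]+[C,R]$. This is a trace by Lemma \ref{verbal} i), and $\tau((X-l)z)=0$ for all $z$. Lemma \ref{trace}, with $f=l^{-1}$, gives $\theta(X,Y,X)=0$. Thus $\theta$ is alternating, and in particular invariant under cyclic permutations.

Now take logarithms in the Hall--Witt identity
\[
((X,Y^{-1}),Z)^Y\,((Y,Z^{-1}),X)^Z\,((Z,X^{-1}),Y)^X=1.
\]
By (\ref{onesided}) with $K=C$, the logarithm of each factor lies in $C$ and has class $-\theta(X,Y,Z)$. By (\ref{bch}) these classes add up to $0$. Hence $3\theta=0$, and so $\theta=0$.
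\end{proof}

\begin{lemma}
\label{four}
For all $X,Y,X',Y'\in U(R)$ we have
\[
[\log(X,Y),\log(X',Y')]\in\delta_2(R).
\]
\end{lemma}

\begin{proof}
Congruences in this proof are modulo $\delta_2(R)=[C,C]$. Put $a=\log(X,Y)$, $P=X^Y=Xe^a$ and $k=P-X$. We first treat the case $X'=X$.

By Lemma \ref{verbal} ii), $[a,C]\subseteq\delta_2(R)$. So (\ref{conj}) gives
\begin{equation}
\label{agree}
c^X\equiv c^{P}\qquad(c\in C).
\end{equation}
The ring $R[[\mu]]$ also satisfies our standing hypothesis. Apply (\ref{agree}) in this ring to the units $1-\mu X$ and $X-\mu$ in place of $X$. Comparing coefficients by means of (\ref{series}) and of
\[
c^{X-\mu}-c=-\sum_{i\ge0}\mu^iX^{-i-1}[X,c],
\]
we find that $X^i[X,c]\equiv P^i[P,c]$ for all $i\in\mathbb Z$. These elements lie in $C$. So (\ref{agree}), applied to the unit $X^j$, yields
\begin{equation}
\label{agree2}
X^i[X,c]X^j\equiv P^i[P,c]P^j\qquad(c\in C;\ i,j\in\mathbb Z).
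\end{equation}

Let $S=\Lambda[l^{\pm1},\rho^{\pm1}]$. For a unit $V$ define $\tau_V\colon R\otimes S\to R/\delta_2(R)$ by
\[
\tau_V(r\otimes l^i\rho^j)=V^i[V,r]V^j+\delta_2(R).
\]
Then, for all $z\in R\otimes S$,
\begin{equation}
\label{sides}
\tau_V((V-l)z)=\tau_V(z(V-\rho))=0.
\end{equation}
By (\ref{agree2}), $\tau=\tau_X-\tau_P$ is a trace. We claim that it satisfies the hypothesis of Lemma \ref{trace} with $q=(T-l)(T-\rho)^2$.

Let $z\in R\otimes S$ and $z'=(X-\rho)z$. By the trace property and (\ref{sides}),
\[
\tau(q(X)z)=\tau\big((X-l)z'(X-\rho)\big)=-\tau_P(kz'k).
\]
Since $k=[P,Y]Y^{-1}$ and $Y^{-1}X=PY^{-1}$, we have $kz'k=[P,Y](P-\rho)z''$, where $z''=Y^{-1}zk$. Using (\ref{sides}) once more, we get
\[
\tau_P(kz'k)=\tau_P([P,Y][P,z'']).
\]
A term $r\otimes l^i\rho^j$ of $z''$ contributes to the right side the class of $[P,cc']$, where $c=P^i[P,Y]$ and $c'=[P,r]P^j$. The elements $c$, $c'$, $Pc$ and $c'P$ all lie in $[P,R]\subseteq C$. Therefore
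\[
[P,cc']=[Pc,c']-[c,c'P]\equiv0,
\]
and the claim is proved.

Let $b=\log(X,Y')$. Lemma \ref{trace}, with $f=l^{-1}$, gives $b^P\equiv b^X$. On the other hand, $P=Xe^a$ and $[C,a]\subseteq\delta_2(R)$, so (\ref{conj}) gives $b^P-b^X\equiv[b^X,a]\equiv[b,a]$. Thus $[a,b]\equiv0$, which settles the case $X'=X$.

In general, let $\omega(X_1,X_2,X_3,X_4)$ be the class of $[\log(X_1,X_2),\log(X_3,X_4)]$. By (\ref{bimult}) and Lemma \ref{verbal} ii), $\omega$ is a homomorphism in each variable. It vanishes when $X_1=X_2$, when $X_3=X_4$ and, as we have just seen, when $X_1=X_3$. So $\omega$ changes sign under the transpositions $(12)$, $(34)$ and $(13)$, which generate the symmetric group. It is therefore invariant under the even permutation $(13)(24)$. But this permutation interchanges the two entries of the Lie bracket. Hence $\omega=-\omega$, and $\omega=0$.
\end{proof}

\begin{proposition}
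\label{prop}
Let $R$ be a $\Lambda$-algebra with $J^m=0$, and let $w$ be a multilinear commutator with $3\le\deg w\le t$. Then $\log g\in w(R)$ for every value $g$ of $w^*$ in $U(R)$.
\end{proposition}

\begin{proof}
We use induction on the degree. Write $w=[u,v]$ and $g=(g_1,g_2)$, where $g_1$ and $g_2$ are values of $u^*$ and $v^*$. Replacing $g$ by $g^{-1}$ if necessary, we may assume that $\deg u\ge\deg v$. Put $a=\log g_1$. If $\deg u\ge3$, then $a\in u(R)$ by induction.

Suppose that $\deg v=1$. Then $a^{g_2}-a\in w(R)$, by Lemma \ref{three} if $\deg u=2$ and by Lemma \ref{verbal} i) otherwise. Now (\ref{onesided}) gives $\log g\in w(R)$.

Suppose that $\deg v\ge2$, and put $b=\log g_2$. Then $[a,b]\in w(R)$. This follows from Lemma \ref{four} if $\deg u=\deg v=2$, from Lemma \ref{verbal} ii) if $\deg u>\deg v=2$, and from the induction hypothesis if $\deg v\ge3$. Now (\ref{bch}) gives $\log g\in w(R)$.
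\end{proof}

We can now prove Theorem \ref{thm1}. Let $t=\deg w$; the cases $t\le2$ are trivial. Take $m\ge2$ from Lemma \ref{braun} with $s=2t$ and $d=t$, and put $N(w)=2tm$. Suppose that $w(R)=0$. An induction on the degree shows that $\delta_t(R)\subseteq w(R)$, so $\delta_t(R)=0$. Any $t$ units and their inverses therefore generate a $\Lambda$-subalgebra in which $J^m=0$. By Proposition \ref{prop}, the value of $w^*$ at these units has logarithm $0$, and so it equals $1$. \qed

\section{Proofs of Theorem 1.2 and Corollary 1.3}

If $K$ is a Lie ideal of $R$, then $KR=RK$ is the ideal generated by $K$, and $(KR)^i=K^iR$. Put $I_j=\delta_j(R)R$. The first lemma is a standard observation going back to Herstein \cite[Chapter 1]{H}.

\begin{lemma}
\label{herstein}
If $K$ is a Lie ideal of $R$ and $S$ is the subring generated by $K$, then $[S,R]\subseteq K$. Moreover, $[I_{j+2},R]\subseteq\delta_{j+1}(R)$ for all $j\ge0$.
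\end{lemma}

\begin{proof}
The first assertion follows by induction from $[ab,r]=[a,br]+[b,ra]$. For $a,b\in K$ we have $[a,b]r=[a,br]-b[a,r]\in S$, so $[[K,K]R,R]\subseteq K$. Take $K=\delta_{j+1}(R)$.
\end{proof}

We use the following theorem of Sharma and Srivastava \cite{SS1}. If $3$ is invertible in a ring $S$ and $\delta_n(S)=0$, where $n\ge3$, then the ideal generated by $[\delta_2(S),S]$ is nilpotent of index at most $\frac29(19\cdot10^{n-3}-1)$. We need it only for $n=7$, where the bound is $42222$.

\begin{lemma}
\label{uniform}
If $6$ is invertible in $R$, then $I_j^{42222}\subseteq I_{j+3}$ for every $j\ge3$.
\end{lemma}

\begin{proof}
We may assume that $I_{j+3}=0$. Let $S$ be the unital $\mathbb Z[1/6]$-subalgebra generated by $\delta_{j-3}(R)$. By Lemma \ref{herstein}, $[S,S]\subseteq\delta_{j-3}(R)$. Hence $\delta_7(S)\subseteq\delta_{j+3}(R)=0$. On the other hand,
\[
\delta_j(R)\subseteq\delta_3(S)\subseteq[\delta_2(S),S].
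\]
So every product of $42222$ elements of $\delta_j(R)$ vanishes, and $I_j^{42222}=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Choose $m\ge42222$ such that Lemma \ref{braun} holds for $s=16$ and $d=5$. Put $t=8$, $N=16m$ and $\Lambda=\mathbb Z[1/N!]$, and define
\[
\ell(g)=\sum_{i=1}^{m-1}\frac{(-1)^{i-1}}{i}(g-1)^i .
\]
Let $R$ be any $\Lambda$-algebra. We claim that, for $j\ge3$, every value $g$ of $\delta_j^*$ in $U(R)$ satisfies
\begin{equation}
\label{claim}
g\in1+I_j\qquad\text{and}\qquad\ell(g)\in\delta_j(R)+I_{j+2}.
\end{equation}

Let $j=3$. We may assume that $R$ is generated by the eight units involved and their inverses, and then that $I_5=0$. In this case $J^m=0$ and $\ell(g)=\log g$. By Proposition \ref{prop}, $\log g\in\delta_3(R)$. Exponentiating, we get $g\in1+I_3$.

Assume (\ref{claim}) for some $j\ge3$, and let $g$ and $h$ be values of $\delta_j^*$. To prove (\ref{claim}) for $(g,h)$ and $j+1$, we may factor out $I_{j+3}$. Then $I_j^m=0$ by Lemma \ref{uniform}, so $\ell$ is the logarithm on $1+I_j$. By the induction hypothesis and Lemma \ref{herstein},
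\[
[\log g,\log h]\in[\delta_j(R)+I_{j+2},\,\delta_j(R)+I_{j+2}]\subseteq\delta_{j+1}(R).
\]
Now (\ref{bch}), applied to the ideal $I_j$, gives $\log(g,h)\in\delta_{j+1}(R)$. Hence also $(g,h)\in1+I_{j+1}$, and the claim is proved.

If $\delta_d(R)=0$ and $d\ge3$, then (\ref{claim}) says that $\delta_d^*=1$ holds in $U(R)$. The case $d=2$ is the theorem of \cite{K,SS2}, and the cases $d\le1$ are trivial.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
In ii) take $w=\delta_d$ with $d$ arbitrary, so that both parts concern a single commutator $w$. We may assume that its degree $t$ is at least $2$. If $w(R)=0$, then Theorem \ref{thm1} or Theorem \ref{thm2}, applied to the unital hull $F\oplus R$, shows that $R^\circ$ satisfies $w^*=1$.

Conversely, suppose that $R^\circ$ satisfies $w^*=1$. A radical ring with solvable adjoint group is Lie solvable \cite[Theorem A]{AS2}. So $R$ is a nil PI-algebra, and it is locally nilpotent by Kaplansky's theorem. We may therefore assume that $R^c=0$ for some $c>t$.

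Let $A$ be the quotient of $F\langle x_1,\dots,x_t\rangle$ by the monomials of degree at least $c$. By the theorems just used, the element $w^*(1+x_1,\dots,1+x_t)-1$ lies in the ideal $w(A)A$, which is multihomogeneous. The lowest component of this element is $w(x_1,\dots,x_t)$, and each of its monomials involves every $x_i$. Substituting elements $r_i\in R$ for the $x_i$, we express $w(r_1,\dots,r_t)$ as a linear combination of elements $u\,w(m_1,\dots,m_t)\,v$. Here $u$, $v$ and the $m_i$ are monomials in $r_1,\dots,r_t$, the $m_i$ are non-empty, and together they involve every $r_i$ and have total degree greater than $t$.

Put $R^0=F$, and let $D_s$ be the sum of the spaces $R^a\,w(R^{a_1},\dots,R^{a_t})\,R^b$ with $a,b\ge0$, $a_i\ge1$ and $a+b+\sum a_i\ge s$. The expression above shows that $D_s\subseteq D_{s+1}$ for every $s$. Hence $w(R)\subseteq D_t\subseteq D_c=0$.
\end{proof}

\section{Proof of Theorem 1.4}

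In this section rings need not be unital, and we write $X=1+x$, $Y=1+y$.

\subsection*{The positive cases}
For $n=1$ use the identity $XY=YX$. In an $\mathbb F_2$-algebra with $n=2^e$ we have $[x,{}_{(n)}y]=[x,y^n]=[X,Y^n]$, so we can use $XY^n=Y^nX$.

For $n=2$ use $XY^2X=YX^2Y$, that is,
\begin{equation}
\label{two}
[[x,y],(1+y)(1+x)]=0.
\end{equation}
This holds in $2$-Engel rings, where $[x,y]$ commutes with $x$ and $y$. Conversely, assume (\ref{two}). Replacing $x$ by $x+y^i$ shows that $[x,y]$ commutes with $y^i+y^{i+1}$ for $i\ge1$. Let $z=[x,{}_{(2)}y]$, and let $l$ and $\rho$ denote left and right multiplication by $y$. The cases $i=1,2$ give
\[
(1+l+\rho)z=0,\qquad(l+\rho+l^2+l\rho+\rho^2)z=0,
\]
whence $l\rho z=0$. Thus $u=yz$ satisfies $yu=-u$ and $uy=0$, while $u=zy$ satisfies $uy=-u$ and $yu=0$. In both cases (\ref{two}) with $x=u$ reads $u=0$. Hence $z=-yz-zy=0$.

Now consider $\mathbb Q$-algebras. The free $n$-Engel $\mathbb Q$-algebra $B$ on $x,y$ is graded. By \cite{RW} it is Lie nilpotent, say of class at most $c$, where $c>n$. In $\mathbb Q\langle\langle x,y\rangle\rangle$ put $\xi=\log X$ and $\eta=\log Y$. By the Mal'cev correspondence \cite[Chapters 9 and 10]{Kh}, there are a group word $W$ and an integer $k\ge1$ such that
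\[
\log W(X,Y)=k[\xi,{}_{(n)}\eta]+(\text{Lie terms in $\xi,\eta$ of degree greater than }c).
\]
Subsemigroups of nilpotent groups satisfy the Ore condition. So, changing $W$ modulo the $(c+1)$st term of the lower central series, we may take $W=uv^{-1}$ with $u$ and $v$ positive words. Then $W(X,Y)=1$ in the unital hull of the completion of $B$. Therefore $u=v$ holds in the adjoint semigroup of every $n$-Engel $\mathbb Q$-algebra. Conversely, the lowest homogeneous component of $u(X,Y)-v(X,Y)$ is $k[x,{}_{(n)}y]$, and over $\mathbb Q$ the homogeneous components of an identity are identities. This proves iii).

\subsection*{The negative cases}
From now on $\Lambda$ is $\mathbb Z$ or $\mathbb F_2$, and $n\ge3$. Suppose that a variety $\mathcal P_n$ defines the $n$-Engel condition for $\Lambda$-algebras. We must show that $\Lambda=\mathbb F_2$ and that $n$ is a power of $2$.

Let $A$ be the quotient of $\Lambda\langle x,y\rangle$ by the monomials of degree at least $n+3$. Let $\mathfrak m$ be the ideal generated by $x$ and $y$, and let $T$ be the ideal generated by all $[a,{}_{(n)}b]$ with $a,b\in\mathfrak m$.

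\begin{lemma}
\label{word}
The group generated by $X$ and $Y$ contains an element $W\in1+T$ such that $W\equiv1+[x,{}_{(n)}y]\pmod{\mathfrak m^{n+2}}$.
\end{lemma}

\begin{proof}
Let $u=v$ be an identity of $\mathcal P_n$. Every algebra whose $(n+1)$st power vanishes is $n$-Engel. So the polynomial $u(1+z_1,1+z_2,\dots)-v(1+z_1,1+z_2,\dots)$ over $\Lambda$ has no terms of degree at most $n$. Let $f_{u,v}$ be its component of degree $n+1$.

Let $Z$ be the additive span of the values of all the $f_{u,v}$ at linear combinations of $x$ and $y$. The adjoint semigroup of $\mathfrak m/(Z+\mathfrak m^{n+2})$ lies in $\mathcal P_n$. So this ring is $n$-Engel, and $[x,{}_{(n)}y]\in Z$.

Every linear combination of $x$ and $y$ is the linear part of some $X^iY^j$. If $g$ is a tuple of such elements, then $u(g)v(g)^{-1}-1$ is congruent modulo $\mathfrak m^{n+2}$ to the value of $f_{u,v}$ at their linear parts. It also lies in $T$, because $\mathfrak m/T$ is $n$-Engel. A suitable product of the elements $u(g)v(g)^{-1}$ and their inverses is the required $W$.
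\end{proof}

We compute with the terms of degree $2$ in $x$. Let $\alpha$ and $\beta$ be commuting variables, put $\gamma=\alpha+\beta$, and let $\sigma$ interchange $\alpha$ and $\beta$. Define a linear map
\[
\pi\colon A\to\Lambda[\alpha,\beta]/(\alpha,\beta)^{n+1}
\]
by $\pi(xy^jxy^k)=\alpha^j\gamma^k$ and $\pi=0$ on all other monomials. For $W$ as in Lemma \ref{word}, $\pi(W)$ is homogeneous of degree $n$.

\begin{lemma}
\label{grouplike}
$\pi(W)+\sigma\pi(W)=-\gamma^n$.
\end{lemma}

\begin{proof}
Consider the usual comultiplication $\Delta$, given by $\Delta X=X\otimes X$ and $\Delta Y=Y\otimes Y$, modulo terms of total degree at least $n+3$. Then $\Delta W=W\otimes W$. Apply the linear map that sends $xy^j\otimes xy^k$ to $\alpha^j\beta^k$ when $j+k=n$ and kills all other tensor products of monomials.

The image of $W\otimes W$ is $0$, since $W-1\in\mathfrak m^{n+1}$. In $\Delta W$, the terms of $W$ of degree $n+2$ contribute $\pi(W)+\sigma\pi(W)$, according to which tensor factor receives the first $x$. The term $[x,{}_{(n)}y]$ contributes only through $[x\otimes x,{}_{(n)}(y\otimes1+1\otimes y)]$, whose image is $\gamma^n$.
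\end{proof}

Put $h_e(a,b)=\sum_{i=0}^ea^ib^{e-i}$ and
\[
H_1=h_{n-1}(\alpha,\gamma)=\frac{\gamma^n-\alpha^n}{\beta},\qquad
H_2=h_{n-1}(\beta,\gamma)=\frac{\gamma^n-\beta^n}{\alpha}.
\]
Let $\mathfrak t$ be the ideal generated by $\alpha^n$, $H_1$ and $H_2$. It contains $\gamma^n$ and $\beta^n$.

\begin{lemma}
\label{tideal}
$\pi(T)\subseteq\mathfrak t$.
\end{lemma}

\begin{proof}
Let $D$ be the derivation of $\Lambda[\alpha,\beta]$ with $D\alpha=\alpha^2$ and $D\gamma=\gamma^2$, so that $D\beta=\beta(\alpha+\gamma)$. Differentiating $\beta H_1=\gamma^n-\alpha^n$ and $\alpha H_2=\gamma^n-\beta^n$, we get
\begin{equation}
\label{derivative}
\begin{aligned}
DH_1&=n(\gamma H_1+\alpha^n)-(\alpha+\gamma)H_1\in\mathfrak t,\\
DH_2&=n(\gamma H_2-\beta^n)-\alpha H_2\in\mathfrak t.
\end{aligned}
\end{equation}

Let $a,b\in\mathfrak m$, and let $a_i$ and $b_i$ be their components of degree $i$ in $x$. Thus $a_0$ and $b_0$ are polynomials in $y$ without constant term. Put
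\[
\alpha'=b_0(\alpha),\qquad\gamma'=b_0(\gamma),\qquad\beta'=\gamma'-\alpha'.
\]
These are multiples of $\alpha$, $\gamma$ and $\beta$, respectively. If $p$ and $p'$ are linear in $x$, then taking the bracket of $p$, of $p'$, or of $pp'$ with $b_0$ multiplies $\pi(pp')$ by $\alpha'$, $\beta'$, or $\gamma'$, respectively. Brackets with $a_0$ behave in the same way. If $b_0=\lambda y+\varepsilon y^2+\cdots$ and $h(\alpha,\gamma)$ is homogeneous of degree $e\ge1$, then
\begin{equation}
\label{taylor}
h(\alpha',\gamma')\equiv\lambda^eh+\lambda^{e-1}\varepsilon Dh\pmod{(\alpha,\beta)^{e+2}}.
\end{equation}

Consider $\pi(u[a,{}_{(n)}b]v)$, where $u$ and $v$ are monomials. If $uv$ has degree at least $2$ in $x$, it is $0$. If $uv$ has degree $1$ in $x$, it is a multiple of $\alpha^n$ or of $\beta^n$. Otherwise it is a multiple of $\pi([a,{}_{(n)}b])$, which has three kinds of terms.

\begin{itemize}
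\item[a)] Terms containing $a_2$ or $b_2$. These are multiples of $\gamma^n$.

\item[b)] Terms containing $a_1$ and one $b_1$. Summing over the position of $b_1$, we get multiples of $h_{n-1}(\alpha',\gamma')$ and $h_{n-1}(\beta',\gamma')$. These lie in $\mathfrak t$ by (\ref{derivative}) and (\ref{taylor}).

\item[c)] Terms containing $a_0$ and two copies of $b_1$. Since $[a_0,b_0]=0$, one copy must follow $a_0$ immediately. Summing over the position of the other, we get a multiple of
\[
E=a_0(\alpha)\,h_{n-2}(\alpha',\gamma')-\big(a_0(\gamma)-a_0(\alpha)\big)\,h_{n-2}(\beta',\gamma').
\]
\end{itemize}

It remains to show that $E\in\mathfrak t$. Put $G_1=h_{n-2}(\alpha,\gamma)$ and $G_2=h_{n-2}(\beta,\gamma)$, so that $\alpha G_1=H_1-\gamma^{n-1}$ and $\beta G_2=H_2-\gamma^{n-1}$. By (\ref{taylor}), modulo terms of degree greater than $n$, the element $E$ is a linear combination of
\begin{align*}
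E_1&=\alpha G_1-\beta G_2=H_1-H_2,\\
E_2&=(D\alpha)G_1-(D\beta)G_2=\alpha H_1-(\alpha+\gamma)H_2+\gamma^n,\\
E_3&=\alpha DG_1-\beta DG_2=DE_1-E_2 .
\end{align*}
All three lie in $\mathfrak t$.
\end{proof}

The component of degree $n$ of $\mathfrak t$ is spanned by $\alpha^n$, $\alpha H_1$, $\beta H_1$, $\alpha H_2$ and $\beta H_2$. Its image under $1+\sigma$ is spanned by $\alpha^n+\beta^n$, $2\gamma^n$ and $\alpha H_1+\beta H_2$. So Lemmas \ref{word}--\ref{tideal} give integers $c,r,s$, with $c$ odd, such that
\[
c\,\gamma^n=r(\alpha H_1+\beta H_2)+s(\alpha^n+\beta^n)
\]
over $\Lambda$. Comparing the coefficients of $\alpha^{n-j}\beta^j$, we obtain in $\Lambda$
\begin{equation}
\label{binomial}
c\binom nj=r\left(\binom n{j-1}+\binom n{j+1}\right)\qquad(1\le j\le n-1).
\end{equation}

Suppose that $r$ is odd. The case $j=1$ shows that $\binom n1$ and $\binom n2$ have opposite parity, and then the case $j=2$ shows that $\binom n3$ is odd. This contradicts Lucas' congruence $\binom n3\equiv\binom n1\binom n2\pmod2$. Hence $r$ is even. By (\ref{binomial}), $\binom nj$ is then even for $1\le j\le n-1$, so $n$ is a power of $2$. This proves ii).

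Finally, let $\Lambda=\mathbb Z$, so that $n=2^e\ge4$. Since $1+\binom n2$ is odd, the case $j=1$ of (\ref{binomial}) shows that $2^e$ divides $r$. The case $j=2$ then shows that $2^e$ divides $c\binom n2=2^{e-1}c(n-1)$, which is impossible. This proves i) and completes the proof of Theorem \ref{thm3}. \qed

\end{document}
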